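# Radiatively generated Flavor Changing Neutral Currents in the $331_{RHN}$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meson mixing bounds on the 3-3-1 model with right-handed neutrinos ($331_{RHN}$) depend on the quark texture. A four-zero texture gave $M_{Z'}\gtrsim4.2$ TeV and $M_{S_2},M_{I_3}\gtrsim7.5$ TeV, whereas the aligned texture $V_L^d=1$ was recently found to allow a $Z'$ of about 0.5 TeV. We show that this alignment is destroyed by a $\tan^2\beta$-enhanced top quark loop, and we solve the one-loop evolution for an arbitrary small-angle texture imposed at a scale $\Lambda$. For $\Lambda=10^{16}$ GeV and $\tan\beta\le20$, $B_s^0-\bar B_s^0$ mixing gives $M_{Z'}\gtrsim5.0$ TeV and, with the usual trilinear coupling, $M_{S_2},M_{I_3}\gtrsim10.5$ TeV. These limits hold for the aligned texture if $\tan\beta\gtrsim2.2$. If $\tan\beta\gtrsim4.8$, they hold for every texture whose down-sector rotation does not exceed $|V_{ts}|$, whatever its phase. For $\Lambda=10^6$ GeV the two thresholds rise only to about 4 and 8. We also prove that a symmetry can enforce the alignment only if the model has at least five scalar triplets, and that five suffice.

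## I. Introduction

In 3-3-1 models one quark family transforms differently from the other two, so Flavor Changing Neutral Currents (FCNC) appear at tree level. Cogollo, Queiroz, Teles and Vital de Andrade [1] showed that in the $331_{RHN}$ model [2] they are mediated by two scalars, $S_2$ and $I_3$, as well as by the $Z'$. From one numerical four-zero texture they obtained $M_{Z'}\gtrsim4.2$ TeV and $M_{S_2},M_{I_3}\gtrsim7.5$ TeV.

The $Z'$ couplings have since been studied for general quark rotations [3]. Escalona, Pinheiro, Doff and Pires [4] found that the choice $V_L^d=1$ removes all down-sector FCNC. This leaves only $M_{Z'}\gtrsim600$ GeV, or 473 GeV with QCD running, from $D^0-\bar D^0$ mixing. The review [5] accordingly concludes that a $Z'$ of a few hundred GeV is compatible with meson mixing.

These analyses fix the texture at the TeV scale. A texture that no symmetry protects, however, holds only at the scale $\Lambda$ where it is generated. Here we compute the FCNC produced between $\Lambda$ and the TeV scale. They are as large as those of $V_L^d=V_{CKM}$ already at moderate $\tan\beta$. This gives bounds above those of Ref. [1] for a whole class of textures, and a bound about ten times that of Ref. [4] for the aligned one.

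Related effects are known elsewhere: the radiative loss of Yukawa alignment in two-doublet models [6], $\tan\beta$-enhanced corrections to the CKM matrix in supersymmetry [7], and the rotation of the down basis by Standard Model (SM) running [8]. To our knowledge, the evolution solved below and the resulting bounds have not been given before.

## II. The model

### A. Fermionic content

Under $SU(3)_c\otimes SU(3)_L\otimes U(1)_N$ the leptons are $f_{aL}\sim(1,3,-1/3)$ and $e_{aR}\sim(1,1,-1)$. The left-handed quarks are two antitriplets $Q_{iL}=(d_i,-u_i,D'_i)_L\sim(3,\bar3,0)$, collected in $Q_\perp$, and one triplet $Q_{3L}=(u_3,d_3,U')_L\sim(3,3,1/3)$. The right-handed quarks are $SU(3)_L$ singlets.

### B. Scalar content

The scalars are $\eta,\chi\sim(1,3,-1/3)$ and $\rho\sim(1,3,2/3)$. As in Ref. [1], ordinary and exotic quarks do not mix, which a $Z_2$ symmetry ensures. The quark Yukawa couplings are

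$$
\begin{aligned}
-\mathcal L_Y={}&\bar Q_3\,\eta\,C_u u_R-\bar Q_\perp\rho^*A_u u_R+\bar Q_3\,\rho\,C_d d_R+\bar Q_\perp\eta^*A_d d_R\\
&+y_U\bar Q_3\,\chi\,U'_R+\bar Q_\perp\chi^*Y_DD'_R+\text{H.c.}
\end{aligned}\tag{1}
$$

Here $A_{u,d}$ are $2\times3$ matrices and $C_{u,d}$ are rows. The mass matrices are

$$
M_u=\frac1{\sqrt2}\begin{pmatrix}v_\rho A_u\\ v_\eta C_u\end{pmatrix},\qquad 
M_d=\frac1{\sqrt2}\begin{pmatrix}v_\eta A_d\\ v_\rho C_d\end{pmatrix}.\tag{2}
$$

We write $v_\eta=vs_\beta$ and $v_\rho=vc_\beta$, with $v=246$ GeV and $t_\beta=\tan\beta$.

The fields $S_2$, $I_3$ and $H^\pm$ form a heavy doublet. For the trilinear term $-(f/\sqrt2)\,\epsilon^{ijk}\eta_i\rho_j\chi_k+\text{H.c.}$, its squared mass is $m_A^2=fv_{\chi'}/(2s_\beta c_\beta)$, up to terms of order $v^2$. The spectrum of Ref. [1] corresponds to $f=v_{\chi'}/2$ and $t_\beta=1$. We keep that value of $f$ and leave $t_\beta$ free, so that

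$$
m_A^2=\frac{v_{\chi'}^2}{4s_\beta c_\beta}.\tag{3}
$$

### C. Gauge sector

For $v_{\chi'}\gg v$,

$$
M_{Z'}=\frac{g\,C_W}{\sqrt{3-4S_W^2}}\,v_{\chi'}\simeq0.386\,v_{\chi'},\tag{4}
$$

with couplings evaluated near 5 TeV. We treat the heavy particles as a single threshold at $\mu_0=10$ TeV and assume no other new fields below $\Lambda$.

## III. Neutral currents from gauge boson and scalar exchange

Let $P=\mathrm{diag}(0,0,1)$ project on the triplet family. In the down mass basis, $P_{ij}=(V_L^d)^*_{3i}(V_L^d)_{3j}$. The non-universal part of the $Z'$ coupling is [1]

$$
\mathcal L_{Z'}=-\frac{M_{Z'}}{v_{\chi'}}\,P_{ij}\,\bar d_{iL}\gamma^\mu d_{jL}Z'_\mu .\tag{5}
$$

By Eq. (2), the heavy doublet couples through $\sqrt2N_{u,d}/v$, where

$$
N_u=\Big(\frac{P}{s_\beta c_\beta}-t_\beta\Big)M_u,\qquad 
N_d=\Big(\frac1{t_\beta}-\frac{P}{s_\beta c_\beta}\Big)M_d .\tag{6}
$$

This is the "jBGL" two-doublet structure of Ref. [9]. The right-handed rotations drop out, so all tree-level down-sector FCNC are fixed by $P_{ij}$.

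They vanish when $M_dM_d^\dagger$ commutes with $P$, which we call alignment. In terms of the two-component vectors

$$
\ell_u=A_uC_u^\dagger,\qquad \ell_d=A_dC_d^\dagger,\tag{7}
$$

alignment means $\ell_d=0$. The two vectors cannot both vanish, since one family would then decouple in the CKM matrix.

## IV. Neutral currents from the top quark loop

### A. Instability of the alignment

Let $\mathcal D=16\pi^2\,d/d\ln\mu$. The one-loop equations of Appendix A give, for arbitrary Yukawa matrices,

$$
\mathcal D\ell_d=K\ell_d-2\big(A_dA_d^\dagger+|C_d|^2\big)\ell_u ,\tag{8}
$$

where $K$ is a $2\times2$ matrix. The matrix in parentheses is positive definite. At $\ell_d=0$ the CKM matrix requires $\ell_u\neq0$, and therefore $\mathcal D\ell_d\ne0$. No realistic choice of Yukawa couplings stays aligned.

### B. Evolution of an arbitrary texture

Set $y_t=|C_u|$ and $y_b=|C_d|$. Define a running $t_\beta(\mu)$ by $\mathcal D\ln t_\beta=\gamma_\rho-\gamma_\eta$ and $t_\beta(\mu_0)=v_\eta/v_\rho$. Here $\gamma_{\rho,\eta}$ are the Yukawa parts of the scalar anomalous dimensions. The mixing angles are the vectors

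$$
\theta_u=\frac{\ell_u}{y_t^2\,t_\beta},\qquad \theta_d=\frac{t_\beta\,\ell_d}{y_b^2}.\tag{9}
$$

We neglect the masses of the first two families in the evolution. The errors are of order $(m_ct_\beta/m_t)^2$ and $(m_s/m_bt_\beta)^2$, below one percent for $1\le t_\beta\le20$. Appendix A then gives

$$
\begin{aligned}
\mathcal D\theta_u&=\Omega\,\theta_u-2y_b^2\big[t_\beta^{-2}\theta_d-(\theta_d^\dagger\theta_u)\theta_u\big],\\
\mathcal D\theta_d&=\Omega\,\theta_d-2y_t^2\big[t_\beta^{2}\,\theta_u-(\theta_u^\dagger\theta_d)\theta_d\big].
\end{aligned}\tag{10}
$$

The same matrix $\Omega$ appears in both equations. It contains all the explicit dependence on the gauge couplings and on the unknown exotic Yukawa couplings, and this is what makes the system solvable.

We take the angles to be small, as they are when the triplet is mostly the third family, and drop the cubic terms. We also drop the $y_b^2$ term. Its relative effect on $\theta_d$ is of order $(m_bT/m_tt_\beta)^2\lesssim10^{-3}$, with $T$ defined below.

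Let $\mathcal W$ solve $\mathcal D\mathcal W=\Omega\mathcal W$ with $\mathcal W(\Lambda)=1$. At $\mu_0$ we obtain $\theta_u=\mathcal W\theta_u(\Lambda)$ and

$$
\theta_d=\delta+T\,\theta_u,\qquad \delta=\mathcal W\theta_d(\Lambda),\qquad 
T=\frac1{8\pi^2}\int_{\mu_0}^{\Lambda}y_t^2\,t_\beta^2\,\frac{d\mu}{\mu}.\tag{11}
$$

The vector $\delta$ is the down-sector rotation supplied by the texture, rescaled by wave-function renormalization. The rescaling is mild: $\|\mathcal W\|\le1.2$ if $y_t^2+y_b^2+|y_U|^2\le2$ up to $\Lambda\le10^{16}$ GeV (Appendix A).

To first order in the angles, $t_L$ and $b_L$ point along $(\theta_u,1)$ and $(\theta_d,1)$. The states $i=d,s$ point along $(e_i,-\theta_d^\dagger e_i)$, with $e_i$ orthonormal. Hence

$$
P_{ib}=-e_i^\dagger\theta_d,\qquad 
\lambda_i\equiv V_{ti}^*V_{tb}=e_i^\dagger(\theta_u-\theta_d).\tag{12}
$$

Eliminating $\theta_u$ between Eqs. (11) and (12), and writing $\delta_i=e_i^\dagger\delta$, we find

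$$
\boxed{(T-1)\,P_{ib}=\delta_i+T\,\lambda_i}\tag{13}
$$

for every small-angle texture. For $T=0$ this is the tree-level relation. For large $T$ and bounded $\delta$, the coupling $P_{ib}$ tends to $V_{ti}^*V_{tb}$, whatever the texture.

### C. Size of the loop

The quantity $T$ depends on the exotic and lepton couplings through the running of $y_t$ and $t_\beta$. We can nevertheless bound it from below without knowing them. Dropping non-negative terms (Appendix A) leaves

$$
\mathcal D\ln y_t\ge5y_t^2-G_u,\qquad 
\mathcal D\ln(y_tt_\beta)\ge2y_t^2-G_u,\tag{14}
$$

where $G_u=8g_s^2+4g^2+\frac53g_N^2$. With $\tau=\ln(\mu/\mu_0)$, define

$$
E(\tau)=\exp\Big(-\int_0^\tau\frac{G_u\,d\tau'}{8\pi^2}\Big),\qquad 
J(\tau)=\int_0^\tau E\,d\tau',\qquad 
k=\frac{10\,y_t^2(\mu_0)}{16\pi^2}.\tag{15}
$$

The first inequality reads $d(E/y_t^2)/d\tau\le-10E/16\pi^2$. It integrates to $y_t^2\ge y_t^2(\mu_0)E/(1-kJ)$. Inserting this in the second inequality gives

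$$
y_t^2t_\beta^2\ge (y_t^2t_\beta^2)_{\mu_0}\,E\,(1-kJ)^{-2/5}.
$$

Since $E\,d\tau=dJ$, the integral in Eq. (11) is now elementary:

$$
\boxed{T\ \ge\ T_0=\frac{\tan^2\beta}{3}\Big[1-(1-kJ)^{3/5}\Big]}\tag{16}
$$

Here $J$ is evaluated at $\Lambda$ and $\tan\beta$ at $\mu_0$. The inputs of Appendix C give $k=0.0375/s_\beta^2$ and the values in Table I. For $\Lambda=10^{16}$ GeV, $T_0=0.20,\ 0.87,\ 2.2,\ 8.6$ at $t_\beta=1,\ 3,\ 5,\ 10$.

| $\Lambda$ (GeV) | $J$ | $T_0\ge1/2$ for | $T_0\ge2$ for |
|---|---|---|---|
| $10^{6}$ | 3.64 | $t_\beta\ge4.1$ | $t_\beta\ge8.4$ |
| $10^{10}$ | 7.62 | $t_\beta\ge2.7$ | $t_\beta\ge5.7$ |
| $10^{16}$ | 10.4 | $t_\beta\ge2.2$ | $t_\beta\ge4.8$ |

*Table I. Thresholds in $\tan\beta$ at leading-logarithmic accuracy, for $\mu_0=10$ TeV.*

## V. Meson mixing

We use the $B_s^0-\bar B_s^0$ system and define

$$
\xi=P_{sb}/\lambda_s,\qquad \kappa=|\delta_s/\lambda_s| .
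$$

Let $Q_1=(\bar s_L\gamma_\mu b_L)^2$ and $Q_4=(\bar s_Lb_R)(\bar s_Rb_L)$. Equations (5) and (6) give

$$
\mathcal H_{\rm tree}=\xi^2\lambda_s^2\left[\frac{Q_1}{2v_{\chi'}^2}-\frac{2m_bm_s}{v^2s_\beta^2c_\beta^2\,m_A^2}\,Q_4\right].\tag{17}
$$

The $S_2$ and $I_3$ exchanges add in $Q_4$ and cancel in the other scalar operators. The SM coefficient of $Q_1$ is $G_F^2M_W^2S_0(x_t)\lambda_s^2/4\pi^2$, where $x_t=m_t^2/M_W^2$.

The charged Higgs boxes can interfere destructively, so we include them. By Eq. (6), the product of the $t_Rs_L$ and $t_Rb_L$ couplings of $H^\pm$ is $F=\xi/s_\beta^2-1$ times that of the Goldstone boson. We therefore replace $\cot^2\beta$ by $F$ in the two-doublet box functions, Eqs. (55) and (56) of Ref. [10]. For $m_A\gg m_t$ they shift $S_0$ by

$$
\Delta S=\frac{x_tm_t^2}{4m_A^2}\,(F^2+LF),\qquad 
L=2\ln\frac{m_A^2}{m_t^2}-0.95 .
$$

Writing $M_{12}=M_{12}^{SM}(1+h)$ and using Eq. (3) and Appendix C, we obtain

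$$
h=\frac{\text{TeV}^2}{v_{\chi'}^2}\Big[8.52\,(1-\epsilon_S)\,\xi^2+0.0476\,s_\beta c_\beta\,(F^2+LF)\Big].\tag{18}
$$

The neutral scalars enter through $\epsilon_S$, which is below $0.005$ for $t_\beta\le20$. Light Higgs exchange is of higher order in $v^2/m_A^2$. Boxes with exotic quarks contain the same two powers of $\theta_d$ as the tree amplitude and an extra loop factor. We neglect both.

Reference [11] gives $\Delta M_s^{\rm exp}=17.765(6)\ \text{ps}^{-1}$ and $\Delta M_s^{SM}=18.23(63)\ \text{ps}^{-1}$. Since $|1+h|\ge1+\mathrm{Re}\,h$, at two standard deviations

$$
\mathrm{Re}\,h\le h_{\max}=0.047 .\tag{19}
$$

This is far more conservative than requiring new physics to lie within the experimental error, as done in Ref. [4].

We now apply Eq. (13). Writing $\delta_s/\lambda_s=\kappa e^{i\phi}$, we have the identity

$$
(T-1)^2\,\mathrm{Re}\,\xi^2=(T-\kappa)^2+2\kappa(1+\cos\phi)(T-\kappa+\kappa\cos\phi).\tag{20}
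$$

The last term is non-negative when $T\ge2\kappa$. Two cases follow.

**(a) The aligned texture, $\delta=0$, with $T_0\ge1/2$.** Here $\xi=T/(T-1)$ is real and $|\xi|\ge1$.

**(b) Any texture with $\kappa\le1$, with $T_0\ge2$.** Here $\mathrm{Re}\,\xi^2\ge(T-\kappa)^2/(T-1)^2\ge1$ for every phase. Moreover, $\mathrm{Re}\,\xi\ge1$ and $|\mathrm{Im}\,\xi|\le1$.

It remains to bound the box term and the running below $\mu_0$. Take $2.2\le t_\beta\le20$, so that $s_\beta c_\beta\le0.377$ and $s_\beta^{-2}\le1.21$, and suppose $v_{\chi'}\le13$ TeV.

- If $\xi\le-1$, then $F<0$ and $2\le|F|\le2.21|\xi|$. Hence $F^2+LF\ge-2.21(L-2)\xi^2$. The product $s_\beta c_\beta(L-2)$ is largest at $t_\beta=2.2$, where $L\le16$. The box term in the bracket of Eq. (18) is therefore at least $-0.56\,\xi^2$. Running below $\mu_0$ only increases $|\xi|$ (Appendix B).
- Otherwise $\mathrm{Re}\,F\ge0$ and $\mathrm{Re}\,F^2\ge-s_\beta^{-4}$, so the real part of the box term is at least $-0.03$. Running below $\mu_0$ lowers $\mathrm{Re}\,\xi^2$ by less than 3%.

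In both cases (a) and (b), therefore,

$$
\mathrm{Re}\,h\ \ge\ \frac{7.9\ \text{TeV}^2}{v_{\chi'}^2}.\tag{21}
$$

Together with Eq. (19), this requires $v_{\chi'}\gtrsim13$ TeV. Equations (3) and (4) then give our main result:

$$
\boxed{M_{Z'}\gtrsim5.0\ \text{TeV},\qquad 
M_{S_2},M_{I_3}\gtrsim6.5\sqrt{t_\beta+t_\beta^{-1}}\ \text{TeV}\ \ge\ 10.5\ \text{TeV}}\tag{22}
$$

The $Z'$ limit is essentially the familiar one for $V_L^d=V_{CKM}$, that is, $\xi=1$. What is new is that all the textures in (a) and (b) must obey it.

Larger rotations are also constrained. For $\kappa>1$ and $T_0\ge2\kappa$, Eq. (20) multiplies the limits by $(T_0-\kappa)/(T_0-1)$, up to corrections of a few percent. For example, $\Lambda=10^{16}$ GeV, $t_\beta=10$ and $\kappa=3$ give $M_{Z'}\gtrsim3.7$ TeV.

Equation (13) also identifies the textures that escape. A small $\xi$ requires $\delta_s\simeq-T\lambda_s$ in both modulus and phase. For large $T$, the measured value $\lambda_s=(1-T)\,e_s^\dagger\theta_u-\delta_s$ is then the difference of two terms that are each about $T$ times larger. Such tuned points exist, so some condition on the texture cannot be avoided.

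The result has three further limitations.

1. The limits scale as $h_{\max}^{-1/2}$, and Eq. (19) rests on a value of $|V_{cb}|$ close to the inclusive determination. With $h_{\max}=0.1$ the $Z'$ limit becomes 3.4 TeV. The scalar limit also depends on the choice of $f$.
2. Finite threshold and two-loop corrections are omitted. We estimate their effect on $T$ at 10–20%, and somewhat more for the lowest $\Lambda$. This shifts the thresholds in Table I, but it does not affect the inequality $\mathrm{Re}\,\xi^2\ge1$ above them.
3. At $t_\beta=1$ and $\Lambda=10^{16}$ GeV, the aligned texture gives only $|\xi|\ge0.25$. We claim no multi-TeV limit there.

For comparison, the matrices of Ref. [1], taken at the TeV scale with $t_\beta=1$, have real $|\xi|\simeq1.4$. Equations (18) and (19) then give $M_{Z'}\gtrsim7$ TeV. That increase comes from including the SM amplitude and current $B_s$ data, and does not involve the running.

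## VI. Protection of the alignment by a symmetry

One might hope to avoid case (a) with a family symmetry. Reference [9] observed that no Abelian symmetry aligns the two-doublet structure of Eq. (6), and Ref. [12] used running to test which structures a symmetry can enforce. We now treat arbitrary groups and any number of triplets.

Besides $\chi$, take $n_\eta$ triplets $\eta_a$ with vevs $v_a$ and $n_\rho$ triplets $\rho_b$ with vevs $w_b$. Their couplings are $C_u^a,A_d^a$ and $A_u^b,C_d^b$, as in Eq. (1). Denote the upper two rows and the last row of $M_q$ by $M_{q\perp}$ and $M_{q3}$, and set $L_q=M_{q\perp}M_{q3}^\dagger$.

Consider any group of family or generalized CP transformations that keeps the ordinary and exotic sectors separate. It enforces alignment if $L_d=0$ for all Yukawa couplings invariant under it, in the given vacuum. Suppose that it does, and take a realistic point. There $M_d$ is nonsingular and $L_u\ne0$.

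For real $x$, consider the two shifts

$$
\Delta A_d^a=x\sum_bA_u^b\,C_u^{a\dagger}\,C_d^b,\qquad 
\Delta C_d^b=x\sum_aC_u^a\,A_u^{b\dagger}A_d^a .\tag{23}
$$

These are the vertex structures of Appendix A. Each index on the right is either contracted with its conjugate or transforms like the corresponding index on the left. Either shift therefore takes invariant couplings to invariant couplings.

If $n_\rho=1$, the first shift gives $\Delta M_{d\perp}=2xL_uM_{d3}/|w_1|^2$. If $n_\eta=1$, the second gives $\Delta M_{d3}=2xL_u^\dagger M_{d\perp}/|v_1|^2$. The corresponding changes in $L_d$ are

$$
\Delta L_d=\frac{2x\,|M_{d3}|^2}{|w_1|^2}\,L_u,\qquad 
\Delta L_d=\frac{2x}{|v_1|^2}\,M_{d\perp}M_{d\perp}^\dagger L_u .\tag{24}
$$

Both are nonzero, which contradicts the assumption. If $n_\eta$ or $n_\rho$ is zero, some quarks are massless. Thus $n_\eta\ge2$ and $n_\rho\ge2$, and **at least five triplets are needed**, counting $\chi$.

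Five are enough, by an adaptation of the Branco–Grimus–Lavoura mechanism [13]. Impose a $Z_3$ with $\omega=e^{2\pi i/3}$. The fields $\eta_2,\rho_2,d_R,s_R$ are multiplied by $\omega$, the field $b_R$ by $\omega^2$, and all others are neutral. The only allowed couplings of the ordinary down quarks are

$$
\bar Q_\perp\eta_2^*d_R,\qquad \bar Q_\perp\eta_2^*s_R,\qquad \bar Q_3\rho_2b_R .
$$

The matrix $M_d$ is then block diagonal, and each block comes from a single triplet. All tree-level down-sector FCNC vanish, for the $Z'$ and for the scalars. The up quarks couple to $\eta_1$ and $\rho_1$ without restriction and generate the CKM matrix. Soft terms $\eta_1^\dagger\eta_2$ and $\rho_1^\dagger\rho_2$ induce the new vevs.

## VII. Conclusions

We have shown that the $331_{RHN}$ model has a radiative source of FCNC that can match or exceed the tree-level contribution of the texture. Equation (13) gives the low-energy couplings for any small-angle texture. Equation (16) bounds the loop from below, independently of the exotic Yukawa couplings.

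Above the $\tan\beta$ thresholds of Table I, $B_s$ mixing requires $M_{Z'}\gtrsim5.0$ TeV and, for $f=v_{\chi'}/2$, $M_{S_2},M_{I_3}\gtrsim10.5$ TeV. This applies to the aligned texture, for which the previous limit was about 0.5 TeV, and to every texture with $\kappa\le1$. A much lighter $Z'$ requires a small $\tan\beta$, a low flavor scale, a cancellation in Eq. (13), or additional fields. Exact protection by a symmetry needs at least five scalar triplets.

## Appendix A: One-loop equations

We specialize the general one-loop Yukawa beta function [14] to Eq. (1):

$$
\begin{aligned}
\mathcal DA_u&=(\Gamma_\perp+\gamma_\rho-G_u+\tfrac13g_N^2)A_u+A_u\Gamma_u-2A_dC_d^\dagger C_u,\\
\mathcal DC_u&=(\Gamma_3+\gamma_\eta-G_u)C_u+C_u\Gamma_u-2C_dA_d^\dagger A_u,\\
\mathcal DA_d&=(\Gamma_\perp+\gamma_\eta-G_d+\tfrac13g_N^2)A_d+A_d\Gamma_d-2A_uC_u^\dagger C_d,\\
\mathcal DC_d&=(\Gamma_3+\gamma_\rho-G_d)C_d+C_d\Gamma_d-2C_uA_u^\dagger A_d .
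\end{aligned}\tag{A1}
$$

The anomalous dimensions are

$$
\begin{aligned}
\Gamma_\perp&=\tfrac12(A_uA_u^\dagger+A_dA_d^\dagger+Y_DY_D^\dagger),&
\Gamma_3&=\tfrac12(y_t^2+y_b^2+|y_U|^2),\\
\gamma_\eta&=3\,(y_t^2+\mathrm{tr}\,A_dA_d^\dagger),&
\gamma_\rho&=3\,(y_b^2+\mathrm{tr}\,A_uA_u^\dagger)+\gamma_{\rm lep},\\
\Gamma_q&=\tfrac32(A_q^\dagger A_q+C_q^\dagger C_q),
\end{aligned}
$$

where $\gamma_{\rm lep}\ge0$ is the lepton contribution. Each gauge term is $3g_i^2$ times the sum of the two fermion Casimirs. This gives $G_u$ as in the text and $G_d=G_u-g_N^2$.

The last terms in Eq. (A1) are vertex corrections. For $A_d$ the fermion line is $Q_\perp\to u_R\to Q_3\to d_R$, with an internal $\rho$. The three couplings are $-A_u$, $C_u^\dagger$ and $C_d$. The $SU(3)_L$ indices contract with unit weight, and the general formula supplies the factor 2. These terms agree with the two-doublet ones [6]. The exotic quarks produce no such terms, because $u_R$ and $d_R$ do not couple to $\chi$.

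Differentiating Eq. (7) gives Eq. (8), with

$$
K=\Gamma_\perp+\Gamma_3+\gamma_\eta+\gamma_\rho-2G_d+\tfrac13g_N^2+3(A_dA_d^\dagger+y_b^2).
$$

Similarly,

$$
\mathcal Dy_b^2=2(\Gamma_3+\gamma_\rho-G_d)y_b^2+3(y_b^4+|\ell_d|^2)-4\,\mathrm{Re}\,\ell_u^\dagger\ell_d .\tag{A2}
$$

When the light-family masses are neglected, $A_dA_d^\dagger=\ell_d\ell_d^\dagger/y_b^2$. For $q=\ell_d/y_b^2$, Eqs. (8) and (A2) then combine into

$$
\mathcal Dq=(\Omega+\gamma_\eta-\gamma_\rho)\,q-2\ell_u+2(\ell_u^\dagger q)\,q,\qquad 
\Omega=\Gamma_\perp-\Gamma_3+\tfrac13g_N^2 .
$$

Multiplying by the running $t_\beta$ cancels $\gamma_\eta-\gamma_\rho$ and gives the second line of Eq. (10). The first line follows from the exchange $u\leftrightarrow d$, $\eta\leftrightarrow\rho$.

Since $\Omega\ge-\Gamma_3$, we have $\|\mathcal W\|\le\exp\int\Gamma_3\,d\tau/16\pi^2$. This is below 1.2 for $\Gamma_3\le1$ and $\tau\le27.7$.

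The up-sector analogue of Eq. (A2) is

$$
\mathcal D\ln y_t=\Gamma_3+\gamma_\eta-G_u+\tfrac32\Big(y_t^2+\frac{|\ell_u|^2}{y_t^2}\Big)-2y_b^2\,\mathrm{Re}\,\theta_d^\dagger\theta_u .
$$

For $|\theta_d^\dagger\theta_u|\le1/4$, the last term is outweighed by the $y_b^2/2$ in $\Gamma_3$. Keeping only $y_t^2$ among the Yukawa terms gives the first inequality in Eq. (14). Adding $\gamma_\rho-\gamma_\eta$ before doing so gives the second.

## Appendix B: Running below the heavy threshold

Below $\mu_0$ only the light doublet remains, and its Yukawa couplings do not conserve the $Z'$ current. Normalize the $Z'$ charges so that the non-universal part is $P$. By Eq. (1), the charge mismatch of the SM up-type Yukawa coupling is then $P-s_\beta^2$.

The standard anomalous dimension of a flavor current [15] gives $\mathcal DP=\frac12\{Y_uY_u^\dagger,P-s_\beta^2\}$. With $y$ the SM top coupling, the $sb$ entry is

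$$
y^2\big[(\tfrac12-s_\beta^2)\lambda_s+\tfrac12P_{sb}\big].
$$

The term $-\frac32Y_uY_u^\dagger Y_d$ in $\mathcal DY_d$ rotates the down basis [8]. It adds $\frac32y^2\lambda_s$ to both $\mathcal DP_{sb}$ and $\mathcal D\lambda_s$. Altogether $\mathcal D\xi=y^2(1+c_\beta^2-\xi)$, so

$$
\xi(m_t)=\xi+\epsilon_t\,(\xi-1-c_\beta^2),\qquad 
\epsilon_t=\int_{m_t}^{\mu_0}\frac{y^2}{16\pi^2}\frac{d\mu}{\mu}\simeq0.02 .
$$

For negative $\xi$ this increases $|\xi|$. In the other cases of Sec. V, $\mathrm{Re}\,\xi^2\ge1$ and $|\mathrm{Im}\,\xi|\le1$ imply $\mathrm{Re}\,\xi\le\sqrt2\,\mathrm{Re}\,\xi^2$. The relative change of $\mathrm{Re}\,\xi^2$ is then at least $2\epsilon_t[1-\sqrt2(1+c_\beta^2)]>-3\%$.

## Appendix C: Numerical values

At $\mu_0=10$ TeV we use $y=0.77$, so that $y_t=0.77/s_\beta$. The gauge couplings are $\alpha_s^{-1}=13.9$, $\alpha_L^{-1}=32.0$ and $\alpha_N^{-1}=\alpha_Y^{-1}-\alpha_L^{-1}/3=82.6$.

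For the field content of Sec. II, $\mathcal Dg_i=b_ig_i^3$ with $(b_s,b_L,b_N)=(-5,-13/2,26/3)$. Hence

$$
E(\tau)=(1+0.0573\,\tau)^{-8/5}\,(1+0.0324\,\tau)^{-8/13}\,(1-0.0167\,\tau)^{5/26}.
$$

Simpson's rule applied to the following values gives $J$ in Table I.

| $\tau$ | 0 | 2.30 | 3.45 | 4.61 | 6.91 | 10.36 | 13.82 | 20.72 | 27.63 |
|---|---|---|---|---|---|---|---|---|---|
| $E$ | 1 | 0.779 | 0.694 | 0.622 | 0.506 | 0.383 | 0.298 | 0.192 | 0.131 |

For Eq. (18) we take $m_t=163.4$ GeV, $x_t=4.13$ and $S_0=2.32$. Then $G_F^2M_W^2S_0/4\pi^2=0.05165\ \text{TeV}^{-2}$.

The gauge running of $Q_1$ from 5 TeV to $m_t$, with anomalous dimension $4g_s^2+3g^2+g_Y^2/3$, gives a factor 0.88. The coefficient of the $Z'$ term is thus $0.88/(2\times0.05165)=8.52$. The box coefficient is $x_tm_t^2/S_0=0.0476\ \text{TeV}^2$.

Finally, Eqs. (3) and (17) give

$$
\epsilon_S=\frac{16\,R_4\,m_bm_s}{v^2s_\beta c_\beta}.
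$$

Here $R_4$ is the ratio of the matrix elements of $Q_4$ and $Q_1$ including QCD running, which is about 7. Taking $R_4\le10$ and $m_bm_s/v^2\simeq1.4\times10^{-6}$ at $\mu_0$ gives $\epsilon_S<0.005$ for $1\le t_\beta\le20$.

## References

[1] D. Cogollo, F. S. Queiroz, P. R. Teles and A. Vital de Andrade, arXiv:1201.1268.

[2] J. C. Montero, F. Pisano and V. Pleitez, Phys. Rev. D **47**, 2918 (1993); R. Foot, H. N. Long and T. A. Tran, Phys. Rev. D **50**, R34 (1994).

[3] A. J. Buras, F. De Fazio, J. Girrbach and M. V. Carlucci, arXiv:1211.1237.

[4] P. Escalona, J. P. Pinheiro, A. Doff and C. A. de S. Pires, arXiv:2503.14653.

[5] P. Escalona, J. P. Pinheiro, V. Oliveira, A. Doff and C. A. de S. Pires, arXiv:2510.17979.

[6] P. M. Ferreira, L. Lavoura and J. P. Silva, arXiv:1001.2561; S. Gori, H. E. Haber and E. Santos, arXiv:1703.05873.

[7] T. Blažek, S. Raby and S. Pokorski, hep-ph/9504364.

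[8] J. Aebischer and J. Kumar, arXiv:2005.12283.

[9] J. M. Alves, F. J. Botella, G. C. Branco, F. Cornet-Gomez, M. Nebot and J. P. Silva, arXiv:1803.11199, Sec. 3.3.3.

[10] J. Urban, F. Krauss, U. Jentschura and G. Soff, hep-ph/9710245.

[11] J. Albrecht, F. Bernlochner, A. Lenz and A. Rusov, arXiv:2402.04224.

[12] F. J. Botella, G. C. Branco, M. Nebot and M. N. Rebelo, arXiv:1102.0520.

[13] G. C. Branco, W. Grimus and L. Lavoura, Phys. Lett. B **380**, 119 (1996).

[14] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B **236**, 221 (1984).

[15] E. E. Jenkins, A. V. Manohar and M. Trott, arXiv:1310.4838; M. Bauer, M. Neubert, S. Renner, M. Schnubel and A. Thamm, arXiv:2012.12272.
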